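\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Bb}{\mathcal B}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\del}{\backslash}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Recognising Quasi-Graphic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowler, Funk, and Slilaty showed that a connected quasi-graphic matroid with a given framework is described by a proper tripartition of the cycles of that framework. We show that the framework need not be given. There is a polynomial-time algorithm that, from the rank oracle of an arbitrary matroid, either constructs a graph and a proper tripartition for each component or determines that the matroid is not quasi-graphic. This proves the recognition conjecture of Geelen, Gerards, and Whittle, and removes its hypothesis of 3-connectivity.
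\end{abstract}

\maketitle

{\hypersetup{hidelinks}\tableofcontents}

\section{Context and motivation}

Quasi-graphic matroids were defined by Geelen, Gerards, and Whittle \cite{GGW} in order to bring Zaslavsky's frame and lifted-graphic matroids \cite{Zas} into a single class. Write $S(v)$ for the \emph{star} of a vertex $v$, by which we mean the set of all edges at $v$, loops included. A \emph{link} is an edge that is not a loop. A graph $G$ is a \emph{framework} for a matroid $M$ if
\begin{enumerate}
\item[(q1)] $E(G)=E(M)$,
\item[(q2)] $r(E(H))\le |V(H)|$ for each component $H$ of $G$,
\item[(q3)] each link at a vertex $v$ lies in a cocircuit contained in $S(v)$, and
\item[(q4)] each circuit induces a subgraph with at most two components.
\end{enumerate}
The matroids with a framework are \emph{quasi-graphic}.

A partition $(\Bb,\Ll,\Ff)$ of the cycles of a graph is a \emph{proper tripartition} if no theta subgraph has exactly two cycles in $\Bb$ and no cycle in $\Ll$ is vertex-disjoint from a cycle in $\Ff$. A subgraph or edge set is \emph{balanced} if all its cycles are in $\Bb$. Two vertex-disjoint unbalanced cycles form a \emph{bracelet}, and adding a minimal path between them gives a \emph{loose handcuff}. Two unbalanced cycles with just one common vertex form a \emph{tight handcuff}. The matroid $M(G,\Bb,\Ll,\Ff)$ has as its circuits the balanced cycles, the thetas with no balanced cycle, the tight handcuffs, the bracelets with cycles in $\Ll$, and the loose handcuffs with cycles in $\Ff$. It is the frame matroid $F(G,\Bb)$ if no bracelet is a circuit, and the lifted-graphic matroid $L(G,\Bb)$ if every bracelet is. The main theorem of Bowler, Funk, and Slilaty gives the following description.

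\begin{theorem}[{\cite[Theorem 1.2]{BFS}}]\label{thm:BFS}
Let $M$ be a matroid and $G$ a graph, at least one of which is connected. Then $G$ is a framework for $M$ if and only if $M=M(G,\Bb,\Ll,\Ff)$ for some proper tripartition $(\Bb,\Ll,\Ff)$.
\end{theorem}

This describes $M$ once $G$ has been supplied, but it gives no means of finding $G$ or of showing that there is none. Geelen, Gerards, and Whittle conjectured that for 3-connected matroids the existence of a framework can be decided in polynomial time \cite[Conjecture 1.7]{GGW}. Our main result is that the whole description can be computed, for every matroid.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a matroid $M$ by its rank oracle, decides whether $M$ is quasi-graphic. If it is, the algorithm constructs for each component $N$ of $M$ a connected graph $G$ and a proper tripartition with $N=M(G,\Bb,\Ll,\Ff)$.
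\end{theorem}

The tripartition is returned as a polynomial-time procedure, using the oracle, that reports the class of any given cycle. One consequence is that a matroid that is not quasi-graphic can always be shown not to be by polynomially many rank evaluations. We make no attempt to optimise the running time, and we do not address the conjecture of Chen and Geelen \cite{CG} that the class has finitely many excluded minors.

\subsection{Recognition problems}

Seymour \cite{Sey} showed how to decide in polynomial time from a rank oracle whether a matroid is graphic, and how to find a graph if it is. Chen and Whittle \cite{CW} proved that no such algorithm exists for frame matroids or for lifted-graphic matroids. Heo and Guenin \cite{HG} recognise even-cycle matroids, the binary lifts of graphic matroids, from a binary matrix. For quasi-graphic matroids it was known that a \emph{proposed} framework can be verified efficiently (\cite[Theorem 1.6]{GGW}, \cite[Theorem 6.20]{BFS}). The recognition conjecture is recorded as open in \cite{BCW}.

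Even a 3-connected matroid may have exponentially many frameworks, so we cannot list them all. In Section \ref{sec:patches} we show that certain frameworks with loops, and those with a balancing vertex, can be listed. In Section \ref{sec:split} we use this to find the edges that divide an unknown framework into at most four connected parts. In Section \ref{sec:bridges} we distribute the remaining edges among the parts by solving an instance of 2-\textsc{sat}. This step rests on Tutte's theory of bridges \cite{Tut}, and is modelled on algorithms that embed a graph in the projective plane by assigning bridges to the faces of an embedded subgraph \cite{Moh,MR}. Section \ref{sec:final} deals with 2-sums.

\subsection{Frameworks}

We identify graphs that differ only in the names of their vertices, so a graph is determined by its stars. The \emph{blocks} of a graph are the components of its cycle matroid. For a vertex set $U$, we write $\delta(U)$ for the set of links with exactly one end in $U$. A vertex $v$ is \emph{balancing} if $G-v$ is balanced. We abbreviate $X\cup\{e\}$ to $X+e$.

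\begin{lemma}[{\cite[Lemma 3.7]{GGW}}]\label{lem:verify}
A connected graph satisfying \textup{(q1)}, \textup{(q2)}, and \textup{(q3)} is a framework.
\end{lemma}

These three conditions can be tested in polynomial time. Every connected quasi-graphic matroid has a connected framework \cite[Corollary 4.7]{BFS}. Let $c(X)$ and $b(X)$ count the components and the balanced components of $G[X]$. By \cite[Lemma 2.6]{BFS}, the rank function of $M(G,\Bb,\Ll,\Ff)$ is
\begin{equation}\label{eq:rank}
r(X)=\begin{cases}
|V(X)|-b(X) & \text{if $X$ is balanced or has a cycle in $\Ff$,}\\
|V(X)|-c(X)+1 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:basic}
Let $M=M(G,\Bb,\Ll,\Ff)$ with $G$ connected and unbalanced, so that $r(M)=|V(G)|$. Let $U\subseteq V(G)$.
\begin{enumerate}
\item If $X$ is balanced, then so is $\cl(X)$, and $G/X$ is a framework for $M/X$ in which $Z$ is balanced exactly when $Z\cup X$ is balanced in $G$.
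\item If $X$ contains a cycle in $\Ll$, then $M/X=M(G/X)$.
\item Suppose $G-U$ is connected and unbalanced, and $G[U]$ has no cycle in $\Ll$. Then $M/E(G-U)$ is the frame matroid of $G[U]$ with each edge of $\delta(U)$ added as an unbalanced loop at its end in $U$.
\item If $Z$ is balanced and disjoint from $\delta(U)$, then $\delta(U)$ is the complement of the union of two flats containing $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rank}, a balanced set has the same rank in $M$ as in $M(G)$, and any other set has larger rank in $M$. With \cite[Theorem 4.5]{BFS} on minors, this gives (1). A set containing a cycle in $\Ll$ has either no cycle in $\Ff$ or only one unbalanced component. Its rank therefore exceeds its rank in $M(G)$ by one, which gives (2). In (3), a set $X\supseteq E(G-U)$ has either a cycle in $\Ff$ or only one unbalanced component, so $r(X)=|V(X)|-b(X)$, as required. For (4), take the closures of $Z\cup E(G[U])$ and $Z\cup E(G-U)$.
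\end{proof}

We often combine (3) with the following observation. The frame matroid of a balanced graph with unbalanced loops added is the cycle matroid of the graph in which those loops are replaced by links to one new vertex.

\subsection{Connectivity}\label{sec:conn}

We follow Oxley \cite{Ox}. For a matroid $N$ on $E$, put $N.A=N/(E-A)$ and
\[ \lambda(A)=r(A)+r(E-A)-r(N)=r(A)-r(N.A). \]
The cocircuits of $N.A$ are the cocircuits of $N$ contained in $A$. Matroid intersection minimises $\lambda$ in polynomial time over the sets lying between two given sets.

If $\lambda(A)=1$, then $N$ is the 2-sum of its \emph{parts} $N_A$ and $N_{E-A}$, where $N_A$ is the matroid on $A+p$ with $N_A\del p=N|A$ and $N_A/p=N.A$. Any minor of $N$ on $A+p$, for an element $p\notin A$ that is neither a loop nor a coloop of that minor, is equal to $N_A$.

A connected matroid has a canonical tree decomposition by 2-sums into 3-connected matroids, circuits, and cocircuits. It can be computed in polynomial time, and every 2-separation is displayed by one of its edges or by a circuit or cocircuit node (\cite{CE}, \cite[Section 8.3]{Ox}). So we can compute a list of partitions of $E$ into \emph{branches} such that every $A$ with $\lambda(A)=1$ is a union of branches of one of the partitions. Each partition in the list is either \emph{series}, meaning that a circuit meeting two branches meets them all, or \emph{parallel}, meaning that for any two branches some circuit meets just those two.

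A matroid is \emph{vertically 3-connected} if $\lambda(A)\ge2$ whenever neither $A$ nor $E-A$ is spanning; equivalently, if its simplification is 3-connected. Such a matroid of rank at least two has a non-loop element whose contraction is vertically 3-connected \cite{Cun,Whi}. By \eqref{eq:rank}, its connected unbalanced frameworks have no cut vertex.

To \emph{guess} an object is to try each member of a computable list of polynomial length that contains it. For example, we can guess a flat containing a known set of bounded corank, or a cocircuit of a matroid of bounded rank. Our algorithms make a bounded number of nested guesses. A computation is abandoned if a step fails or exceeds its time bound, and a graph is returned only after it passes the test of Lemma \ref{lem:verify}. It is therefore enough to fix an unknown framework and follow the guesses that are correct for it.

\section{Frameworks with prescribed loops}\label{sec:patches}

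Let $N$ be a matroid on $E$ and let $Y\subseteq E$. A \emph{patch} for $(N,Y)$ is a graph $H$ such that $N=F(H,\Bb)$ for some $\Bb$ containing no loop, each element of $Y$ is a loop of $H$, and each component of $H$ contains an element of $Y$. Patches are easy to verify.

\begin{lemma}\label{lem:patch}
\mbox{}
\begin{enumerate}
\item If a connected framework $G$ has a loop $e$ at $v$ with $e\notin\cl(E(G-v))$, then no bracelet of $G$ is a circuit.
\item Let $H$ be a graph on $E$ in which each element of $Y$ is a loop and each component meets $Y$. Then $H$ is a patch for $(N,Y)$ if and only if $|V(H)|=r(N)$ and each star is a union of cocircuits.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A dependent bracelet has a cycle $C\in\Ll$ avoiding $v$. Then $e$ is also in $\Ll$, so $C+e$ is a circuit, a contradiction.

(2) Necessity follows from \eqref{eq:rank}. Conversely, take a spanning tree and a loop from each component. Removing leaves one at a time shows that the edges taken from any component are independent even after the other components are contracted. As $|V(H)|=r(N)$, each component of $H$ is a separator of $N$ whose rank is its number of vertices. Now apply Lemma \ref{lem:verify} and (1) to each component.
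\end{proof}

Call $(N,Y)$ \emph{anchored} if $\lambda(A)\ge\min\{2,r(A)\}$ for every $A\subseteq E-Y$. Equivalently, $\lambda(A)\ge2$ for every $A\subseteq E-Y$ that contains a cocircuit. This can be tested by matroid intersection. If $N$ is vertically 3-connected and $r(Y)\ge2$, then $(N,Y)$ is anchored.

\begin{theorem}\label{thm:patch}
An anchored pair has at most one patch. There is a polynomial-time algorithm that finds the patch or reports that there is none.
\end{theorem}

For a related uniqueness theorem, without prescribed loops, see Slilaty \cite{Sli}. We prove Theorem \ref{thm:patch} in the next two subsections.

\subsection{Uniqueness}

\begin{lemma}\label{lem:anch}
Let $H$ be a patch for an anchored pair $(N,Y)$.
\begin{enumerate}
\item If $U$ is a non-empty vertex set carrying no loop in $Y$, then the set of edges meeting $U$ has rank at least $|U|+2$.
\item For each vertex $v$, every component of $H-v$ meets $Y$. The stars of $H$ are distinct cocircuits.
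\end{enumerate}
\end{lemma}

\begin{proof}
The set $A$ of edges meeting $U$ has $r(N.A)=r(N)-r(E(H-U))\ge|U|$, and so $\lambda(A)\ge2$. This gives (1), and the first assertion of (2) follows. Thus $E(H-v)$ is a hyperplane. These hyperplanes are distinct, since deleting two vertices lowers the rank by at least two.
\end{proof}

\begin{lemma}\label{lem:unique}
If $H$ and $H'$ are patches for an anchored pair $(N,Y)$, then $H=H'$.
\end{lemma}

\begin{proof}
Let $S$ be the star of a vertex $v$ of $H$. It suffices to show that $S$ is a star of $H'$. Since $S$ is a cocircuit, the spanning subgraph $H'\del S$ has a balanced component $K$. If $K$ is an isolated vertex, then its star is a cocircuit contained in $S$, and we are done. So suppose $K$ has a block $B$. Then $B$ is a component of $N\del S$ disjoint from $Y$.

The set $B$ lies in one component of $H-v$, and this component has a loop $y_0\in Y$. No handcuff of $H-v$ containing $y_0$ meets $B$. In particular no unbalanced cycle of $H-v$ contains an edge of $B$, so $B$ is a balanced block of $H-v$. Let $w$ be its vertex nearest to $y_0$. Let $U$ be the vertex set of the component of $H-v-w$ containing $V(B)-w$, and let $A$ be the set of edges meeting $U$. Every edge from $w$ to $U$ is in $B$, so the same remark about handcuffs shows that $A-S$ is balanced. By Lemma \ref{lem:anch}(1), $A$ meets both $v$ and $w$ and is unbalanced. Take a spanning tree of $H[A]$ with $v$ and $w$ as leaves. Some fundamental cycle $C$ is unbalanced. It contains $v$, and so avoids $w$.

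By Lemma \ref{lem:anch}(2) and Menger's theorem, there are disjoint paths $P_0$ and $P'$ from $w$ and $v$, respectively, to loops $y,y'\in Y$. They avoid $U$. Extend $P_0$ through $U$ until it first meets $C$, and call the resulting path $P$. Then $P+y$ avoids $S$, and $P$ contains an edge of $B$. The ends of $P$ and $P'$ divide $C$ into two paths $C_1,C_2$, and the sets
\[ P\cup C_1\cup P'\cup\{y,y'\},\qquad P\cup C_2\cup P'\cup\{y,y'\},\qquad (P\cup C)+y \]
are circuits. In $H'$ the first two consist of the loops $y,y'$ and a path between them, so their symmetric difference $C$ has all degrees even. The third is a handcuff of $H'$, whose cycles must then be $y$ and $C$. Hence $P+y$ is connected in $H'\del S$. As $P$ meets $B$, the balanced component $K$ contains $y$, a contradiction.
\end{proof}

\subsection{Construction}

The next lemma is a rooted version of the existence of vertically contractible elements. Its last step adapts Whittle's argument for rank-3 cocircuits \cite{Whi}.

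\begin{lemma}\label{lem:contract}
Let $(N,Y)$ be anchored, with $N$ loopless and $Y$ not spanning. Then $(N/x,Y)$ is anchored for some $x\notin\cl(Y)$.
\end{lemma}

\begin{proof}
Put $\lambda_x(Z)=r(Z+x)+r((E-Z)+x)-r(N)$. Call $(F,x)$ \emph{tight} if $F$ is a proper flat containing $Y+x$ and $\lambda_x(F)\le2$. As $(N,Y)$ is anchored, a tight pair has $\lambda(F)=2$, $x\in\cl(E-F)$, and $r(E-F)\ge3$. Suppose the lemma is false. Then every $x\notin\cl(Y)$ belongs to a tight pair.

\begin{claim}
Some tight pair $(F_0,x_0)$ has $r(E-F_0)=3$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $F$ be maximal among the flats of tight pairs, and put $A=E-F$. Choose $x\in A$ and a tight pair $(F',x)$, and put $A'=E-F'$. If $Z\subseteq A$ and $\lambda_x(Z)\le2$, then $r(Z+x)\le2$, since otherwise $\cl((E-Z)+x)$ contradicts the choice of $F$. By submodularity,
\[ \lambda_x(A\cap A')+\lambda(A\cup A')\le4 \quad\text{and}\quad \lambda_x(A\cap F')+\lambda(A'\cap F)\le4. \]
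Since $\lambda(A\cup A')\ge2$, we have $r((A\cap A')+x)\le2$. If $r(A'\cap F)\le1$, then $r(A')\le3$. Otherwise $\lambda(A'\cap F)\ge2$, so $r(A\cap F')\le2$. Then $A$ is the union of two sets of rank at most two containing $x$, so $r(A)\le3$.
\end{proof}

Put $D=E-F_0$ and choose a basis $\{d_1,d_2,z\}$ of $D$. The element $x_0$ is spanned by $D$ but is parallel to no element of $D$. So we may label the basis so that $z$ together with any two of $d_1,d_2,x_0$ spans $D$. Take a tight pair $(F_1,z)$ and put $A_1=E-F_1$. Both $F_1$ and $A_1$ span $z$, so one of them spans $D$. If $F_1$ does, then $A_1\subseteq F_0$ and so $z\in F_0$, which is false. Hence $r(A_1\cup D)=r(A_1)$. But $z\in F_1-F_0$, so $r(F_1\cap F_0)<r(F_1)$. Thus $\lambda(A_1\cup D)\le1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patch}]
Uniqueness is Lemma \ref{lem:unique}. Suppose there is a patch $H$, so that $N$ is loopless. If $Y$ is spanning, then a basis contained in $Y$ consists of one loop at each vertex, and its fundamental circuits give the ends of all other edges. Otherwise find $x$ as in Lemma \ref{lem:contract}. Contracting $\cl(x)$ in $H$ gives a patch $H_0$ for $(N/\cl(x),Y)$, which we find recursively.

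If $x$ is a link $uv$, then $H_0=H/\cl(x)$. The stars of $H$ other than $S(u)$ and $S(v)$ are those of $H_0$ other than that of the new vertex $w$. The missing two are complements of hyperplanes containing $E(H_0-w)$, which has corank two in $N$ by Lemma \ref{lem:anch}(2).

If $x$ is a loop at $u$, then $H_0$ is $H-u$ with the edges of $\delta(u)$ added as loops. Only $S(u)$ is missing. By Lemma \ref{lem:anch}(2), its complement is the closure of the union of $Y$ and the links of $H_0$.

So $H_0$ yields polynomially many candidates for $H$. Test each by Lemma \ref{lem:patch}, and keep the one that passes.
\end{proof}

\subsection{Balancing vertices}

\begin{proposition}\label{prop:balancing}
Let $N$ be loopless and vertically 3-connected. Its connected unbalanced frameworks with a balancing vertex can be listed in polynomial time.
\end{proposition}

\begin{proof}
Let $G$ be such a framework, with balancing vertex $u$. It has no bracelet, so $N=F(G,\Bb)$ and each set $E(G-v)$ is a flat. If $r(N)\le3$, we guess these flats.

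In general $N/E(G-u)$ has rank two. Its parallel classes are the set of loops of $G$, if there are any, and certain sets of links, which we call \emph{classes}. A cycle through two links at $u$ is balanced exactly when they are in the same class. To \emph{roll up} a class \cite{DFP} is to replace each of its links $uv$ by a loop at $v$. This turns the star of $u$ into a cocircuit and changes no other star.

Call $G$ \emph{broad} if it has a loop, or if some class has two different ends in $G-u$. In this case some roll-up has loops $e,f$ at distinct vertices, and by Lemma \ref{lem:patch} we may choose them so that it is the patch for the anchored pair $(N,\{e,f\})$. We guess $e$ and $f$, compute the patch, guess $u$, and undo the roll-up.

Now suppose $G$ is not broad and $r(N)\ge4$. Since $G$ has no cut vertex, there is a link $y=ux$ such that $G-u-x$ is connected.

\begin{claim}
$N/\cl(y)$ is vertically 3-connected, and $G/\cl(y)$ is broad.
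\end{claim}

\begin{proof}[Proof of Claim]
We may assume $N$ is simple, so each class is a single edge. If $N/y$ is not vertically 3-connected, then $E-y$ has a partition $(A,B)$ with $r(A)+r(B)=r(N)+2$, in which each side has rank at least three and spans $y$. No balanced cycle contains $y$, so each circuit through $y$ is a theta or a tight handcuff. Hence $u$ and $x$ lie in an unbalanced component of each of $G[A]$ and $G[B]$.

Put $W=(V(A)\cap V(B))-\{u,x\}$. By \eqref{eq:rank}, $|W|=b(A)+b(B)$. Each balanced component of either side contains at least two vertices of $W$, so every vertex of $W$ lies in a balanced component of both sides. As $G$ is connected, $W$ is empty. But then $G-u-x$ is disconnected, a contradiction.

The star of $x$ has at least three elements. So if $G/y$ has no loop, then $x$ has two neighbours in $G-u$. The edges joining $x$ to them lie in one class of $G/y$.
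\end{proof}

We may therefore guess $y$, the graph $G/\cl(y)$, and its contracted vertex. It remains to guess the flats $E(G-u)$ and $E(G-x)$. Both contain the known set $E(G-u-x)$, which has corank three.
\end{proof}

\section{Splitting a framework}\label{sec:split}

Let $G$ be a connected framework. A \emph{splitting bond} is a set $\delta(U)$ such that $G[U]$ and $G-U$ are both connected and unbalanced. A \emph{splitting partition} is a partition of $V(G)$ into at most four sets $V_i$ such that each $G[V_i]$ is connected and balanced, and each $G-V_i$ is connected and unbalanced. Its \emph{boundary} is $\bigcup_i\delta(V_i)$.

\begin{theorem}\label{thm:split}
Given a 3-connected non-graphic matroid $M$, we can compute in polynomial time a list of sets with the following property. For each connected framework $G$ for $M$ with no balancing vertex, the list contains a splitting bond of $G$ or the boundary of a splitting partition of $G$.
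\end{theorem}

We use a theorem of Funk, Pivotto, and Slilaty. A \emph{link minor} is obtained by deleting edges and isolated vertices and contracting links.

\begin{theorem}[{\cite[Theorem 4]{FPS}}]\label{thm:FPS}
A loopless 2-connected biased graph with no balancing vertex has a link minor with three or four vertices and no balancing vertex.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Compute flats $\emptyset=X_0\subset X_1\subset\dots\subset X_{r(M)-1}$ with $r(X_j)=j$ such that each $M_j=M/X_j$ is vertically 3-connected. Write $G_j=G/X_j$. Guess the largest $j$ for which $X_j$ is balanced and $G_j$ has no balancing vertex. Then $G_j$ has at least two vertices, so we may choose $x\in X_{j+1}-X_j$. Since $G_j$ has no cut vertex, if it has a loop at $u$, then $\delta_{G_j}(u)$ is a splitting bond of $G$.

Suppose first that $x$ is a loop of $G_j$ at $u$. By Lemma \ref{lem:basic}(4), to guess $\delta(u)$ it suffices to find a balanced set $Z$ of corank two that avoids it. If $G_j$ has two vertices, take $Z=X_j$. Otherwise form $H$ from $G_j-u$ by deleting the elements of $X_{j+1}$, which are loops, and adding the edges of $\delta(u)$ as loops. Then $H$ is a frame representation of $M_{j+1}$, by Lemma \ref{lem:basic}(2) if the loop $x$ is in $\Ll$ and by Lemma \ref{lem:basic}(3) if it is in $\Ff$. As $u$ has two neighbours, $H$ is the patch of an anchored pair $(M_{j+1},\{e,f\})$. Guess $e$ and $f$, compute $H$, and let $Z$ be the union of $X_j$ and a spanning tree of $H$.

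Now suppose $x$ is a link $uv$ of $G_j$. Then $X_{j+1}$ is balanced, so $G_{j+1}$ has a balancing vertex $w$. This must be the contracted vertex, since any other would be balancing in $G_j$. Guess $G_{j+1}$ and $w$ using Proposition \ref{prop:balancing}. The set $X_j\cup E(G_{j+1}-w)$ is balanced and has corank at most three, so we can guess $\delta(u)$ and $\delta(v)$. If $G_j$ has a loop, it is at $u$ or $v$, and one of these two sets is a splitting bond. Otherwise we now know all of $G_j$.

Starting from $G_j$, contract the closures of links one at a time for as long as this can be done without creating a balancing vertex. Let $Q$ be the result. It has no cut vertex $t$: some component of $Q-t$ would be unbalanced, and we could contract a link from $t$ to another component. So if $Q$ has a loop at $t$, then $\delta_Q(t)$ is a splitting bond of $G$. Otherwise Theorem \ref{thm:FPS} applies. If $Q$ had five or more vertices, then some link could be contracted while keeping the link minor given by that theorem, and no balancing vertex would be created. Hence $Q$ has at most four vertices, and $E(Q)$ is the boundary of a splitting partition of $G$.
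\end{proof}

\section{Bridges}\label{sec:bridges}

In this section we construct a framework from either outcome of Theorem \ref{thm:split}. It need not be the framework that we fixed.

\subsection{Cones}

Let $S$ be a cocircuit of a matroid $N$. Its \emph{bridges} are the components of $N\del S$. A set $\Zz$ of bridges, with union $Z$, \emph{fits} if $N.(S\cup Z)$ is the cycle matroid of a connected graph in which $S$ is the star of a vertex. Such a graph is a \emph{cone} for $\Zz$, and that vertex is its \emph{apex}. Deleting the apex leaves a connected graph, the \emph{base}, which has $1+\sum_{B\in\Zz}r(B)$ vertices and whose blocks are the members of $\Zz$. Contracting blocks shows that every subset of a fitting set fits.

A single bridge $B$ fits exactly when $N.(S\cup B)$ is graphic, because $B$ then lies on one side of the bond $S$. In this case let $\pi(B)$ be the partition of $S$ into parallel classes of $N.(S\cup B)$. In a cone for $\Zz$, two edges of $S$ have the same end in the base if and only if no $\pi(B)$ with $B\in\Zz$ separates them.

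For binary matroids the next lemma is essentially due to Tutte \cite{Tut}. We need it for arbitrary matroids.

\begin{lemma}\label{lem:cone}
A set $\Zz$ of bridges fits if and only if each member fits and, for any two members $B,B'$, there are $P\in\pi(B)$ and $P'\in\pi(B')$ with $P\cup P'=S$. In that case a cone can be found in polynomial time.
\end{lemma}

\begin{proof}
For necessity, consider the common vertex of $B$ and $B'$ in a cone for $\{B,B'\}$. For sufficiency we use induction on $|\Zz|$. We may assume $|\Zz|\ge2$ and $E(N)=S\cup Z$.

Choose $B\in\Zz$ and $P\in\pi(B)$ with $|P|$ maximum and, subject to this, with $|\pi(B)|$ maximum. Put $J=S-P$. We show that $J$ lies within one class of $\pi(B')$ for each other member $B'$. Take $P_1\in\pi(B)$ and $P'\in\pi(B')$ with union $S$. If $P_1=P$, then $J\subseteq P'$. Otherwise $P\subseteq P'$, so $P'=P$ and $\pi(B)=\{P,J\}$. Our choice then forces $\pi(B')=\{P,J\}$.

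Let $H$ be a cone for $\{B\}$ and $H'$ a cone for $\Zz-\{B\}$. The edges of $J$ are parallel in $H'$, and $M(H')=N/B$. Contracting $P$ in $H$ shows that $r(N.(B\cup J))=r(B)$. If $J$ is empty, then $B$ is a separator of $N$, and we attach the base of $H$ at any vertex of the base of $H'$.

Otherwise $r(B\cup J)=r(B)+1$, so $\lambda(B\cup J)=1$. Choose $p\in P$ and $q\in J$. The two parts of $N$ are the cycle matroids of $H\del(P-p)$ and $H'\del(J-q)$, with basepoints $p$ and $q$. Take the 2-sum of these graphs along $p$ and $q$, identifying apex with apex. This is a cone for $\Zz$.
\end{proof}

Suppose $x$ is a vertex of a graph $Q$, and we have a cone whose apex has star $S_Q(x)$. To \emph{substitute} the cone for $x$ is to replace $x$ by the base, attaching each edge of $S_Q(x)$ at its end in the base. Loops at $x$ remain loops.

Let $G$ be a connected unbalanced framework for $M$, let $X\subseteq E(M)$, and put $Q=G/X$. The \emph{home} of a block of $G[X]$ is the vertex of $Q$ into which it is contracted.

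\begin{lemma}\label{lem:assemble}
Suppose we are given $Q$, the blocks of $G[X]$ as edge sets, a contraction $M_x$ of $M$ having $S_Q(x)$ as a cocircuit for each $x\in V(Q)$, and a set $\ell(B)$ of at most two vertices of $Q$ for each block $B$. Assume that
\begin{enumerate}
\item if $x\in\ell(B)$, then in $M_x$ the set $B$ is a bridge of $S_Q(x)$ of rank $|V_G(B)|-1$, and
\item $\ell(B)$ contains the home of $B$, and the set of blocks with home $x$ fits in $M_x$.
\end{enumerate}
Then a connected framework $G'$ for $M$ can be found in polynomial time. Each loop of $Q$ is a loop of $G'$, and lies in a cocircuit contained in the star of its vertex.
\end{lemma}

\begin{proof}
We assign each block $B$ to a vertex in $\ell(B)$ so that the set assigned to each vertex fits. By Lemma \ref{lem:cone} this is an instance of 2-\textsc{sat}, and by (2) it is satisfiable. Find a solution, and substitute the resulting cones for the vertices of $Q$. The graph $G'$ so obtained is connected, and by (1)
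\[ |V(G')|=|V(Q)|+\sum_B\bigl(|V_G(B)|-1\bigr)=|V(G)|=r(M). \]
At each vertex of $G'$, the links and the loops inherited from $Q$ together form a cut of one of the cones. This is a union of cocircuits of a contraction of $M$, and so of $M$. By Lemma \ref{lem:verify}, $G'$ is a framework.
\end{proof}

For the rest of this section $M$ is 3-connected and non-graphic, and $G$ is an unknown connected framework for $M$.

\subsection{Splitting partitions}

\begin{proposition}\label{prop:partition}
Given the boundary of a splitting partition of $G$, we can find a connected framework for $M$ in polynomial time.
\end{proposition}

\begin{proof}
Let $X$ be the complement of the boundary. The blocks of $G[X]$ are the components of $M|X$. By Lemma \ref{lem:basic}(3), each $S_i=\delta(V_i)$ is a cocircuit, and the blocks of $G[V_i]$ are bridges of $S_i$ that together fit. Since $r(M/X)\le4$, we can guess the sets $S_i$, and so $Q=G/X$. Call a block \emph{ambiguous} if it is a bridge of at least three of the $S_i$.

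\begin{claim}
The number of ambiguous blocks is bounded by a constant.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $i$, and consider the partitions $\pi(B)$ of $S_i$ for blocks $B$ with home $i$. Let $B$ be ambiguous and let $k\ne i$. Then $B$ is a bridge of some $S_j$ with $j\notin\{i,k\}$. So no circuit in $G[V_i\cup V_k]$ meets both $B$ and $S_i$.

Fix spanning trees of $G[V_i]$ and $G[V_k]$. With these trees, any two edges of $S_i\cap S_k$ determine a cycle. It is balanced exactly when the two edges are parallel in $M/X$, and it meets $B$ if $\pi(B)$ separates them. Thus $\pi(B)$ separates no parallel pair. Three pairwise non-parallel edges determine a theta that is a circuit, so $\pi(B)$ separates no two of them. Hence $\pi(B)$ can divide $S_i\cap S_k$ only if this set has exactly two parallel classes, and then only into those classes. As there are at most three values of $k$, all the partitions $\pi(B)$ for ambiguous $B$ are coarsenings of one partition with at most six classes.

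It remains to show that distinct blocks $B,B'$ with home $i$ have distinct partitions. If $\pi(B)=\pi(B')$, then by Lemma \ref{lem:cone} this partition has at most two classes. So $S_i$ has rank at most two in $M.(S_i\cup B\cup B')$, a matroid of rank $r(B\cup B')+1$. This gives $\lambda_M(B\cup B')\le1$, contrary to 3-connectivity.
\end{proof}

Guess the home of each ambiguous block $B$, and let $\ell(B)$ consist of that vertex. For every other block, let $\ell(B)$ be the set of $i$ such that $B$ is a bridge of $S_i$. Apply Lemma \ref{lem:assemble} with each $M_i=M$.
\end{proof}

\subsection{Splitting bonds}

\begin{proposition}\label{prop:bond}
Given a splitting bond $Y$ of $G$, we can compute in polynomial time a non-empty list of connected frameworks for $M$. If $G$ is a patch for $(M,\{e\})$, then so is some member of the list.
\end{proposition}

\begin{proof}
Let $V_1,V_2$ be the sides of $Y$, and put $E_i=E(G[V_i])$. Each side has an unbalanced cycle, so the unbalanced cycles of $G\del Y$ are either all in $\Ff$ or all in $\Ll$.

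Call the components of $M|E_i$ the \emph{pieces} of side $i$. Suppose each piece induces a connected subgraph, and consider the bipartite incidence graph of $V_i$ and the pieces. It is connected, and the ranks of the pieces sum to $|V_i|$. So if $k$ pieces are unbalanced, its cyclomatic number is
\[ \sum_K\bigl(|V(K)|-1\bigr)-|V_i|+1=1-k. \]
Thus either exactly one piece is unbalanced and the incidence graph is a tree, or all pieces are balanced and it has a unique cycle. We call this cycle the \emph{ring}.

\medskip\noindent\emph{Case 1: the unbalanced cycles of $G\del Y$ are in $\Ff$.}
Here the pieces are the components of $M\del Y$, each induces a connected subgraph, and $r(M\del Y)=r(M)$. If $Z$ is a union of pieces, then $M.(Z\cup Y)$ has rank $r(Z)$, and each subset of $Z$ has the same rank and connectivity in it as in $M$. So $(M.(Z\cup Y),Y)$ is anchored.

Let $R_i$ be the unbalanced piece of side $i$ if there is one, and otherwise the union of two pieces on its ring. Guess $R_1$ and $R_2$. The union $X$ of the remaining pieces is balanced, and those pieces are its blocks. Put $Q=G/X$. The contraction identifies no two vertices of any one piece in $R_i$, so it creates no loop. By Lemma \ref{lem:basic}(3), side $i$ of $Q$, with the edges of $Y$ added as loops, is the patch $H_i$ for $(M.(R_i\cup Y),Y)$. Compute $H_1$ and $H_2$, and so $Q$.

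Let $x$ be a vertex of $Q$. By Lemma \ref{lem:anch}(2), $S_Q(x)$ is a cocircuit and $Q-x$ is connected. Moreover $Q-x$ contains the other side, so it is unbalanced. By Lemma \ref{lem:basic}(3), the blocks with home $x$ are bridges of $S_Q(x)$ that together fit. Let $\ell(B)$ be the set of all $x$ such that $B$ is a bridge of $S_Q(x)$ that fits.

Suppose $x\in\ell(B)\cap V(H_i)$. Substituting a cone for $\{B\}$ at $x$ in $H_i$ gives a connected graph with $r(R_i)+r(B)$ vertices whose stars are unions of cocircuits. By Lemma \ref{lem:patch} and Theorem \ref{thm:patch}, it is the unique patch for $(M.(R_i\cup B\cup Y),Y)$. This patch determines $S_Q(x)$, as the set of edges outside $B$ meeting $V(B)$, and so determines $x$. Thus $\ell(B)$ has at most one vertex on each side, and Lemma \ref{lem:assemble} applies with each $M_x=M$.

If $G$ is a patch for $(M,\{e\})$, then we are in this case and $e$ is a loop of $Q$. By Lemma \ref{lem:patch}(1), the framework we obtain is also a patch for $(M,\{e\})$.

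\medskip\noindent\emph{Case 2: the unbalanced cycles of $G\del Y$ are in $\Ll$.}
Now $Y$ is a cocircuit. Suppose first that we can guess an unbalanced subset $K$ of one side, say of $E_1$. By Lemma \ref{lem:basic}(2), the blocks of $G[V_2]$ are among the components of $M/K\del Y$. So we can guess an unbalanced block $B_2$ of $G[V_2]$, and then in the same way an unbalanced block $B_1$ of $G[V_1]$. The blocks of $G\del Y$ are $B_2$ and the components of $M/B_2\del Y$. Apply Lemma \ref{lem:assemble} with $X=E_1\cup E_2$, $M_1=M/B_2$, and $M_2=M/B_1$, taking $\ell(B_i)=\{i\}$ and $\ell(B)=\{1,2\}$ for the other blocks. Its hypotheses hold by Lemma \ref{lem:basic}(2).

In general, the circuits of $M\del Y$ meeting both sides are exactly the bracelets with a cycle on each side. So all unbalanced cycles of $G\del Y$ lie in one component $T$ of $M\del Y$, and by \eqref{eq:rank}, $\lambda_{M|T}(T\cap E_1)=1$. Guess $T$ and a partition of it into branches, as in Section \ref{sec:conn}, such that each branch lies on one side. If this partition is parallel, then each branch is unbalanced and the previous paragraph applies. It also applies if some side contains just one branch.

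So assume the partition is series, with at least two branches on each side. Each unbalanced cycle in $E_i$ meets every branch on that side, so the branches are balanced. Each circuit contained in $T\cap E_i$ lies within a branch. Hence the pieces in $T$ are the components of the restrictions of $M$ to the branches. The other pieces are components of $M\del Y$. All pieces are therefore known and balanced, and each side has a ring.

Guess two pieces $K,K'$ on the ring of side 1, and put $N=M.(K\cup K'\cup Y)$. By Lemma \ref{lem:basic}(2), $N$ is the cycle matroid of the corresponding contraction $G^*$ of $G$. In $G^*$ the set $Y$ is the star of a vertex $z$, and $G^*-z$ is the 2-connected union of $K$ and $K'$, which share two vertices. Thus $r(N)=r(K)+r(K')$. We have $r_N(Y)\ge2$, since otherwise $\lambda_M(K\cup K')\le1$.

Compute any connected graph $H$ for $N$. Since $N\del Y$, $N|K$, and $N|K'$ are connected, $H$ has the same description as $G^*$. By Menger's theorem, we can find a bond $D_1$ of $H-z$ that separates the two shared vertices and has a neighbour of $z$ on each side. Then $D_1$ is a cocircuit of $N\del Y$ meeting both $K$ and $K'$, and $Y$ has rank two in $N.(D_1\cup Y)$. These properties depend only on $N$, and they imply that $D_1$ is also a bond of $G^*-z$ that separates the two shared vertices and has a neighbour of $z$ on each side.

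So $D_1$ divides $G[V_1]$ into two connected subgraphs, each incident with $Y$. Both are balanced, since every unbalanced cycle of $G[V_1]$ runs around the ring and so meets $D_1$. Find $D_2$ in the same way on side 2. Then $Y\cup D_1\cup D_2$ is the boundary of a splitting partition, and we apply Proposition \ref{prop:partition}.
\end{proof}

\section{Recognising quasi-graphic matroids}\label{sec:final}

\subsection{The 3-connected case}

We can now prove the conjecture of Geelen, Gerards, and Whittle, with an addition needed for 2-sums.

\begin{theorem}\label{thm:3conn}
Given a 3-connected non-graphic matroid $M$, we can compute in polynomial time a list of connected frameworks for $M$ that is non-empty if $M$ is quasi-graphic. For each element $e$ such that $(M,\{e\})$ has a patch, the list contains one.
\end{theorem}

\begin{proof}
Take the frameworks listed by Proposition \ref{prop:balancing}. Add those obtained by applying Propositions \ref{prop:partition} and \ref{prop:bond} to each set listed by Theorem \ref{thm:split}. If $M$ is quasi-graphic, it has a connected framework $G$, which is unbalanced. Whether or not $G$ has a balancing vertex, our list is non-empty.

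Now let $G$ be a patch for $(M,\{e\})$. If it has a balancing vertex, then it is itself listed. Otherwise Proposition \ref{prop:bond} applies, because a graph with an unbalanced loop has no splitting partition.
\end{proof}

\subsection{2-sums}

Call a connected matroid \emph{reduced} if none of its 2-separations has a graphic part. We use two known results. The first is immediate from \cite[Theorem 4.8]{BFS}, and the second is due to DeVos, Funk, and Pivotto.

\begin{theorem}[\cite{BFS}]\label{thm:reduced}
A reduced quasi-graphic matroid that is not 3-connected is frame or lifted-graphic.
\end{theorem}

\begin{theorem}[{\cite[Section 2]{DFP}}]\label{thm:DFP}
Let $M$ be the 2-sum of connected matroids $M_1$ and $M_2$ on basepoint $p$, and let $Y\subseteq E(M)$. Suppose each $M_i$ is non-graphic or meets $Y$. Then $M$ has a frame representation with every element of $Y$ an unbalanced loop if and only if each $M_i$ has one with every element of $(Y\cap E(M_i))+p$ an unbalanced loop.
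\end{theorem}

Given such representations of $M_1$ and $M_2$, one for $M$ is their \emph{loop-sum}: identify the two vertices carrying $p$, and delete $p$.

\begin{lemma}\label{lem:twosep}
Let $(A,B)$ be a 2-separation of a reduced quasi-graphic matroid $M$. Then $M$ is frame, or both $M/A$ and $M/B$ are graphic.
\end{lemma}

\begin{proof}
Suppose $M$ is not frame. By Theorem \ref{thm:reduced}, $M=L(G,\Bb)$ for some connected graph $G$ with a bracelet $C\cup C'$. If $A$ and $B$ are both unbalanced, we are done by Lemma \ref{lem:basic}(2).

Let $\mu$ be the connectivity function of $M(G)$. If $Z$ is balanced and $E-Z$ is unbalanced, then $M|Z=M(G)|Z$ and $M.Z=M(G).Z$. So $\lambda(Z)=\mu(Z)$, and if this value is one, then $M_Z$ is graphic. As $M$ is reduced, we may therefore assume that $A$ and $B$ are both balanced. Then $\mu(A)=2$.

Form a bipartite multigraph $I$ whose nodes are the components of $G[A]$ and of $G[B]$, with an edge for each vertex of $V(A)\cap V(B)$. It is connected, with cyclomatic number $\mu(A)=2$. The cycles $C$ and $C'$ trace edge-disjoint non-empty closed trails in $I$. These must be cycles with at most one common node. By symmetry, assume that no common node is a component of $G[B]$.

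Let $Z$ be the edge set of a component of $G[B]$. It misses $C$ or $C'$, so $E-Z$ is unbalanced. Deleting its node from $I$ lowers the cyclomatic number by $\mu(Z)$ and leaves a cycle, so $\mu(Z)\le1$. As $M$ is reduced, $|Z|=1$. Hence $B$ is independent, so $M_B$ is a circuit. But a circuit is graphic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The class of quasi-graphic matroids is closed under minors and direct sums, so we may assume $M$ is connected. By Seymour's algorithm, we may assume it is not graphic.

We first pass to a reduced matroid. If some 2-separation $(A,B)$ has $M_B$ graphic, then there is one in which $B$ is a series pair, a parallel pair, or a branch, so we can find one. If $M$ is quasi-graphic, then so is its minor $M_A$. Conversely, let $G_A$ be a connected framework for $M_A$, and let $H$ be a connected graph for $M_B$, in which $p=ab$. Identify $a$ and $b$ with the ends of $p$ in $G_A$, which may coincide, and delete $p$. The result is connected and has at least $r(M)$ vertices. The cocircuits of $M$ are the cocircuits of the parts that avoid $p$, together with the sets $(D\cup D')-p$ for cocircuits $D,D'$ of the two parts containing $p$. This gives (q3); when $p$ is a loop of $G_A$, use the cut $\delta_H(\{a,b\})$ for the links of $H$ at the identified vertex. So we have a connected framework for $M$, and we may replace $M$ by $M_A$.

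Now $M$ is reduced. If it is 3-connected, apply Theorem \ref{thm:3conn}. Otherwise take any 2-separation $(A,B)$. If $M/A$ and $M/B$ are both graphic, join connected graphs for them at one vertex. The result has $r(M/A)+r(M/B)+1=r(M)$ vertices and satisfies (q3), so it is a framework.

In the remaining case, by Lemma \ref{lem:twosep}, $M$ is quasi-graphic if and only if it is frame. Compute its canonical tree decomposition, and let $Y_t$ be the set of basepoints in the matroid $N_t$ at node $t$. Apply Theorem \ref{thm:DFP} at each edge in turn. Its hypothesis holds because each summand either contains an earlier basepoint or is a part of the reduced matroid $M$. Thus $M$ is frame if and only if every $(N_t,Y_t)$ has a patch, and then the loop-sum of the patches is a connected framework. There are four kinds of node.
\begin{itemize}
\item If $t$ is a leaf, then $N_t$ is non-graphic, and so 3-connected, and $|Y_t|=1$. Use Theorem \ref{thm:3conn}.
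\item If $N_t$ is a cocircuit, a single vertex with loops is a patch.
\item If $N_t$ is a circuit, then $|Y_t|\ge2$. There is a patch exactly when $|Y_t|=2$, namely a path with a loop at each end.
\item Otherwise $N_t$ is 3-connected and $r(Y_t)\ge2$. Use Theorem \ref{thm:patch}.
\end{itemize}

Finally, suppose we have found a connected framework $G$, and let $C$ be a cycle of $G$. Put $C$ in $\Bb$ if it is dependent. Otherwise look for an unbalanced cycle $C'$ among the fundamental cycles of a maximal forest of $G-V(C)$; there is one if $G-V(C)$ is unbalanced. Put $C$ in $\Ll$ if $C'$ exists and $C\cup C'$ is dependent, and in $\Ff$ otherwise. This agrees with the tripartition of Theorem \ref{thm:BFS}, except possibly on unbalanced cycles that lie in no bracelet. Moving such cycles between $\Ll$ and $\Ff$ affects neither propriety nor the matroid. Hence $M=M(G,\Bb,\Ll,\Ff)$.
\end{proof}

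\end{document}
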